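\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\sl{\mathfrak{sl}}
\def\fm{\mathfrak{m}}
\def\sA{\mathcal{A}}
\def\sD{\mathcal{D}}
\def\sE{\mathcal{E}}
\def\sF{\mathcal{F}}
\def\sG{\mathcal{G}}
\def\sL{\mathcal{L}}
\def\sN{\mathcal{N}}
\def\sP{\mathcal{P}}
\def\sQ{\mathcal{Q}}
\def\sS{\mathcal{S}}
\def\sT{\mathcal{T}}
\def\sY{\mathcal{Y}}
\def\tP{\widetilde{\mathcal{P}}}
\def\tS{\widetilde{\mathcal{S}}}
\def\tT{\widetilde{\mathcal{T}}}
\def\sHom{\mathcal{H}om}
\def\sEnd{\mathcal{E}nd}
\def\Tang{\mathcal{CT}_m}
\def\Var{\mathcal{V}ar}
\def\uk{{\underline{k}}}
\def\uw{{\underline{w}}}
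\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of link splitting]{Coloured links and coherent sheaves: a short proof of link splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cautis and Kamnitzer deformed their $\sl_m$ link homology and obtained a spectral sequence from the homology of a link to the tensor product of the homologies of its components. We give a short proof of their theorem. The kernel of a crossing deforms because it is the lowest summand of a kernel built from simpler crossings. The tangle relations persist because equivariant deformations are unique.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Link splitting}
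The papers \cite{CK1,CK2,C2} attach a Fourier--Mukai kernel $\Psi(\tau)$ to each tangle $\tau$ labeled by fundamental representations of $\sl_m$. For a link the result is a doubly graded vector space. Prompted by work of Batson and Seed on Khovanov homology \cite{BS}, Cautis and Kamnitzer \cite{CK4} gave each component a \emph{colour} $w\in\C$ and proved the following.
\begin{enumerate}
\item The invariant $\Psi$ extends to coloured tangles, where strands of different colours may pass through one another. For a link with $r$ components the resulting homologies form a $\C^\times$-equivariant family over $\C^r$, which is itself a link invariant (Theorem \ref{thm:main1}).
\item There is a spectral sequence from the homology of a link to the tensor product of the homologies of its components (Theorem \ref{thm:main2}).
\end{enumerate}
These are Theorem 3.4, Proposition 5.5 and Theorem 5.2 of \cite{CK4} (we refer throughout to the arXiv version). We reprove them for all $m$ and all fundamental representations.

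\subsection{Earlier proofs}
The difficulty lies in the kernel $\sT$ of a crossing. It is the convolution of a Rickard complex, and it cannot be deformed term by term. The proof in \cite{CK4}, which builds on \cite{C1}, studies the singular support of $\sT$, identifies $\sT$ with the extension of a line bundle from an open subset, and deforms that line bundle. The tangle relations are then verified for each pattern of colours, and afterwards in families.

Cautis, Lauda and Sussan \cite{CLS}, following Gorsky and Hogancamp \cite{GH}, gave an algebraic counterpart which also covers arbitrary representations. They add backward maps to the Rickard complex and compute the resulting curvature in the categorified quantum group. Related constructions for HOMFLYPT and Khovanov homology appear in \cite{HRW,S}.

\subsection{Deformation of direct summands}
We need neither a description of $\sT$ nor a calculation with the Rickard differentials, except when both strands are labeled $1$. Instead we use one lemma twice: if $\sP\oplus\sQ$ deforms equivariantly and $\Ext^1(\sP,\sQ)$ has no elements of negative degree, then the inclusion of $\sP$ deforms (Lemma \ref{lem:summand}).

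The first use gives existence. Let $\sS$ split a strand in two. Sliding this fork through a crossing expresses $\sS*\sT$ in terms of crossings with smaller labels, so by induction $\sS^R*\sS*\sT$ deforms. This kernel is $\sT\oplus\sT[-2]\oplus\sT[-4]\oplus\cdots$, and an invertible kernel has no negative self-extensions. Hence $\sT$ deforms.

The second use gives uniqueness. Our varieties have no vector fields of negative degree, so the kernels occurring in the tangle relations have at most one deformation. All the relations therefore hold in families, with no case analysis.

Reducing to thin strands by means of digons and fork slides is a familiar device in proofs of Reidemeister invariance (see \cite{W}). Deducing relations from the uniqueness of deformations is an idea used for curved complexes in \cite{GH,CLS,HRW}. Lemma \ref{lem:summand} is a graded form of the usual obstruction theory for subobjects. We prove it with tilting bundles, which Hara \cite{Ha} used to deform other equivalences for stratified flops. What seems to be new is the use of the digon to \emph{construct} the deformation, together with the bound on vector fields.

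The explicit formula of \cite{C1,CK4} for the crossing plays no part in this argument. We recover it in the appendix, in order to identify our functor with theirs without appealing to their results.

\section{Geometric background}

\subsection{Notation}
We work over $\C$ and all functors are derived. We write $D^{\C^\times}(Y)$ for the bounded derived category of equivariant coherent sheaves and $\{p\}$ for the grading shift. Ext groups are taken non-equivariantly and regarded as graded: an element of $\Ext^q(\sP,\sQ)$ has \emph{degree} $p$ if it is an equivariant map $\sP\to\sQ[q]\{p\}$. The same convention applies to sections.

Let $B$ be a finite-dimensional vector space, with $\C^\times$ acting so that linear functions have degree $2$. Put $R=\C[B]$ and let $\fm\subset R$ be the ideal of the origin. For an equivariant smooth projective family $\sY\to B$ we denote restriction to a fibre by $|_b$. A \emph{lift} of $\sP\in D^{\C^\times}(\sY|_0)$ is an object $\tP\in D^{\C^\times}(\sY)$ with $\tP|_0\cong\sP$. Every nonempty closed invariant subset of $\sY$ meets $\sY|_0$. Applying this to the support of a cone shows that
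\begin{equation}\label{eq:nak}
\text{an equivariant morphism is an isomorphism if its restriction to $\sY|_0$ is.}
\end{equation}

A kernel from $\sY$ to $\sY'$ is an object on $\sY\times_B\sY'$. Convolution $\sQ*\sP$ and the right adjoint $\sP^R$ are formed relative to $B$ and commute with base change. In particular they take lifts to lifts. The identity kernel is $\O_\Delta$.

\subsection{The varieties}
Fix $m\ge2$ and put $L_0=\C[z]^m$. Given labels $\uk=(k_1,\dots,k_n)$ with $0\le k_j\le m$, and linear functions $w_1,\dots,w_n$ on $B$, let $Y(\uk)_B\to B$ be the family of flags
$$L_0\subset L_1\subset\dots\subset L_n\subset\C(z)^m,\qquad \dim L_j/L_{j-1}=k_j,\qquad (z-w_j)L_j\subset L_{j-1}.$$
Choosing the $L_j$ in turn exhibits it as a tower of $\G(k_j,m)$-bundles. Its central fibre is denoted $Y(\uk)$. The group $\C^\times$ acts by rescaling $z$, in such a way that multiplication by $z$, like $w_j$, has degree $2$. A label $0$ or $m$ can be deleted without changing the variety (if $k_j=m$, multiply the later lattices by $z-w_j$). We put $\sD_j=\det(L_j/L_{j-1})$, and use primes for the second factor of a product.

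\subsection{The correspondences}
If $w_i=w_{i+1}$, let $X_B\subset Y(\uk)_B$ be the locus where $(z-w_i)L_{i+1}\subset L_{i-1}$. Forgetting $L_i$ makes it a Grassmannian bundle over $Y(\dots,k_i+k_{i+1},\dots)_B$.

In general, let $s_i$ exchange the labels and the functions $w_j$ in positions $i$ and $i+1$, and set
$$Z_B=\{L_j=L_j'\text{ for all }j\ne i\}\subset Y(\uk)_B\times_BY(s_i\uk)_B.$$
Where $w_i\neq w_{i+1}$, the bundle $L_{i+1}/L_{i-1}$ is the sum of two eigenbundles of $z$, and these are $L_i/L_{i-1}$ and $L_i'/L_{i-1}$. Over this locus $Z_B$ is therefore the graph of an isomorphism. We write $X$ and $Z$ for the central fibres.

\section{Kernels from tangles}

\subsection{The undeformed theory}\label{sec:old}
We use the normalization of \cite{CKL} (see Remark \ref{rem:rho}). Grading shifts do not affect the existence or uniqueness of lifts, so we omit them from formulas for kernels.

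Suppose $(k_i,k_{i+1})=(k,l)$ and let $\uk'$ have $(k+r,l-r)$ in these positions. The conditions $L_i\subset L_i'$ and $L_j=L_j'$ for $j\neq i$ define a smooth subvariety $W\subset Y(\uk)\times Y(\uk')$ of half the dimension. The kernels
$$\sE_i^{(r)}=\O_W\otimes\sD_i^{r}\otimes(\sD'_{i+1})^{-r},\qquad \sF_i^{(r)}=\O_W\otimes\det(L_i'/L_i)^{l-k-r},$$
from $Y(\uk')$ to $Y(\uk)$ and from $Y(\uk)$ to $Y(\uk')$ respectively, define a categorical $\sl_n$ action \cite{CKL}, \cite[Section 8]{C2}. For $k\le l$ the \emph{crossing} $\sT_i$ from $Y(\uk)$ to $Y(s_i\uk)$ is the convolution of the Rickard complex
$$\cdots\to\Theta_1\to\Theta_0,\qquad\Theta_s=\sF_i^{(l-k+s)}*\sE_i^{(s)}[-s].$$
For $k\ge l$ the roles of $\sE$ and $\sF$ are exchanged. The \emph{fork} from $Y(\dots,a+b,\dots)$ to $Y(\dots,a,b,\dots)$ is $\sS_i=\O_X\otimes\sD_i^{b}$. It is the kernel $\sE_i^{(b)}$ with source $(a+b,0)$, and the same formula on $X_B$ gives a lift $\tS_i$.

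We need three facts, all concerning the central fibre only.

\smallskip
\noindent{\bf (F1) Digons.} We have $\sS_i^R*\sS_i\cong\O_\Delta\otimes H^*(\G(a,a+b))$. Thus $\sS_i^R*\sS_i$ is the direct sum of $\O_\Delta$ and copies of $\O_\Delta[-2j]$ with $j\geq1$. This is a case of the $\sl_2$ relations \cite[Section 3]{CKL}, \cite[Section 4]{C2}.

\smallskip
\noindent{\bf (F2) Fork slides.} Crossings are invertible \cite[Theorem 4.1]{CKL}, and for forks with $b=1$ we have
$$\sS_{i+1}*\sT_i\cong\sT_i*\sT_{i+1}*\sS_i,\qquad \sS_i*\sT_i\cong\sT_{i+1}*\sT_i*\sS_{i+1}.$$
This is the relation $\sE_j*\sT_i*\sT_j\cong\sT_i*\sT_j*\sE_i$ for $|i-j|=1$ from \cite[Section 5]{CK3} (see also \cite{C2}), applied to the labels $(k,0,l)$ and $(k,l,0)$. Note that a crossing with a strand labeled $0$ is the identity.

\smallskip
\noindent{\bf (F3) Tangles.} Let $\tau$ be an oriented tangle whose components have labels in $\{1,\dots,m-1\}$. On a horizontal slice a downward strand labeled $k$ is read as $m-k$. Send a cup to the fork with $a+b=m$, and a cap to $\O_X\otimes\sD_{i+1}^{-a}$, which is a shift of $\sS_i^R$. Send a crossing $c$ to $\sT_i^{\pm1}[\epsilon(c)]$, the exponent being determined by which strand is on top. Here $\epsilon(c)=\pm k(m-k)$, according to the sign of $c$, if both strands are labeled $k$, and $\epsilon(c)=0$ otherwise. With suitable grading shifts, the composite equivariant kernel $\Psi(\tau)$ is an isotopy invariant \cite[Sections 7 and 8]{C2}.

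\subsection{Coloured tangles}
Let $\Tang$ be the category of oriented, labeled tangles with a colour in $\C$ on each component, taken up to isotopy and up to changing crossings between strands of different colours. Let $\Var$ be the category of smooth projective varieties and isomorphism classes of kernels.

Given a diagram of a labeled tangle $\tau$ with $r$ components, take $B=\C^r$. On each slice let $w_j$ be the coordinate of the component containing the $j$th strand. Replacing each generator in (F3) by a lift and composing gives an equivariant kernel $\Psi(\tau)_{\C^r}$. For a colouring $\uw\in\C^r$ put
$$\Psi(\tau)_\uw=\Psi(\tau)_{\C^r}|_\uw\,[-e],$$
where $e=e(\tau,\uw)$ is the sum of $\epsilon(c)$ over the crossings between strands of different colours.

\begin{Theorem}\label{thm:main1}
\leavevmode
\begin{enumerate}
\item The kernel of each cup, cap and crossing has a lift, unique up to isomorphism. Over the locus $w_i\ne w_{i+1}$ the lifts of $\sT_i$ and $\sT_i^{-1}$ are both isomorphic to $\O_{Z_B}$.
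\item The kernel $\Psi(\tau)_{\C^r}$ is an isotopy invariant of $\tau$, with central fibre $\Psi(\tau)$.
\item The kernels $\Psi(\tau)_\uw$ define a functor $\Tang\to\Var$. If all colours are equal then $\Psi(\tau)_\uw\cong\Psi(\tau)$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The integer $e$ is a combination of linking numbers. It is not displayed in \cite{CK4}, but it is needed there too, since changing a crossing reverses the sign of $\epsilon(c)$.
\end{Remark}

\section{Proof of Theorem \ref{thm:main1}}

\subsection{Lifting a summand}
In this subsection $\sY\to B$ is any equivariant tower of Grassmannian bundles, such as $Y(\uk)_B\times_BY(\uk')_B$. We begin with a standard construction (compare \cite{CDM}) which lets us treat objects on $\sY$ as matrices.

\begin{Lemma}\label{lem:tilting}
There are finitely many equivariant vector bundles $\sG_\alpha$ on $\sY$, with $\End(\sG_\alpha)=R$ and $\Ext^{>0}(\sG_\alpha,\sG_\beta)=0$, such that the $\sG_\alpha\{p\}$ generate the triangulated category $D^{\C^\times}(\sY)$ and their restrictions generate $D^{\C^\times}(\sY|_0)$.
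\end{Lemma}
\begin{proof}
For $\sY=B$ take $\O_B$. Let $q:\sY\to\sY'$ be a $\G(k,m)$-bundle with tautological subbundle $S$, and consider the Schur powers $\Sigma^\lambda S$ for $\lambda$ in the $k\times(m-k)$ box. By the relative form of Kapranov's theorem \cite{Ka}, objects of the form $q^*(-)\otimes\Sigma^\lambda S$ generate. Moreover $q_*\sHom(\Sigma^\lambda S,\Sigma^\mu S)$ is a vector bundle, which is $\O$ if $\lambda=\mu$ and is zero unless $\mu\subset\lambda$. Given bundles $\sG'_\alpha$ for $\sY'$, take
$$q^*(\sG'_\alpha\otimes\O(-N|\lambda|))\otimes\Sigma^\lambda S,$$
where $\O(1)$ is an ample equivariant line bundle on $\sY'$. For $N\gg0$ the higher Ext groups vanish by Serre's theorem.
\end{proof}

Call a finite direct sum of bundles $\sG_\alpha\{p\}$, or of their restrictions, \emph{standard}. By cohomology and base change, the maps between two standard bundles form a finitely generated free graded $R$-module. Its quotient by $\fm$ is the space of maps on $\sY|_0$, where the higher Ext groups also vanish. So on both $\sY$ and $\sY|_0$ every object is a bounded complex of standard bundles, and morphisms are chain maps up to homotopy.

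\begin{Lemma}\label{lem:summand}
Let $\sA$ be a lift of $\sP\oplus\sQ$, and suppose that $\Ext^1(\sP,\sQ)$ vanishes in negative degrees. Then there are a lift $\tP$ of $\sP$ and an equivariant map $\tP\to\sA$ which restricts to the inclusion of $\sP$.
\end{Lemma}
\begin{proof}
Represent the three objects by complexes of standard bundles. After adding contractible complexes $\sG_\alpha\{p\}\xrightarrow{1}\sG_\alpha\{p\}$ to $\sA$ and $\sQ$, we may assume that $\sA|_0\cong\sP\oplus\sQ$ as complexes. In each term this isomorphism lifts to a map, which is an isomorphism by \eqref{eq:nak}. So the terms of $\sA$ are sums $P^j\oplus Q^j$, and its differential is
$$d=\begin{pmatrix}d_P&b\\c&d_Q\end{pmatrix},\qquad b\equiv c\equiv0\pmod\fm,$$
where $d_P$ and $d_Q$ reduce to the differentials of $\sP$ and $\sQ$.

Suppose $c\equiv0$ modulo $\fm^N$, with $N\geq1$. From $d^2=0$ we get $cd_P+d_Qc=0$, so $c$ defines a class of degree $0$ in $(\fm^N/\fm^{N+1})\otimes\Ext^1(\sP,\sQ)$. The first factor has degree $2N>0$, so the class is zero. Hence $c\equiv d_Qh-hd_P$ modulo $\fm^{N+1}$ for some equivariant $h:P^\bullet\to Q^\bullet$ with $h\equiv0$ modulo $\fm^N$. Conjugating $d$ by $\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$ changes nothing modulo $\fm$, and replaces $c$ by
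$$c+hd_P-d_Qh-hbh\equiv0\pmod{\fm^{N+1}}.$$
For large $N$ the module $\fm^N\Hom(P^\bullet,Q^\bullet)$ is zero in degree $0$. So after finitely many steps $c=0$, and $P^\bullet$ is the required subcomplex.
\end{proof}

\subsection{Uniqueness of lifts}
Call an equivariant kernel $\sP$ on the central fibre \emph{rigid} if $\Ext^{q}(\sP,\sP)=0$ for $q<0$ and $\Ext^1(\sP,\sP)$ vanishes in negative degrees.

\begin{Corollary}\label{cor:unique}
Any two lifts $\tP_1,\tP_2$ of a rigid kernel $\sP$ are isomorphic.
\end{Corollary}
\begin{proof}
Apply Lemma \ref{lem:summand} to $\sA=\tP_1\oplus\tP_2$ and the diagonal summand of $\sP\oplus\sP$. Both components of the resulting map $\tP\to\tP_1\oplus\tP_2$ are isomorphisms by \eqref{eq:nak}.
\end{proof}

\begin{Lemma}\label{lem:rigid}
The identity kernel of $Y=Y(\uk)$ is rigid. If $\sP$ is rigid then so are $\sS_i*\sP$, $\sP*\sS_i^R$, and the composite of $\sP$ with an invertible kernel on either side.
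\end{Lemma}
\begin{proof}
Since $\O_\Delta$ is a sheaf it has no negative self-extensions. Since $H^1(\O_Y)=0$, the group $\Ext^1(\O_\Delta,\O_\Delta)$ embeds in $H^0(T_Y)$. Put
$$V_j=z^{-1}L_j/L_j,\qquad S_j=L_j/L_{j-1}\subset V_{j-1},\qquad Q_j=V_{j-1}/S_j.$$
The $j$th stage of the tower is $\G(k_j,V_{j-1})$, so $T_Y$ is filtered by the relative tangent bundles $T_j=\sHom(S_j,Q_j)$. Vector fields on a Grassmannian are traceless endomorphisms, so $H^0(T_j)$ is a summand of $H^0(\sEnd\,V_{j-1})$. It is therefore enough to show that $\sEnd\,V_j$ has no sections of negative degree.

This is clear for $j=0$. For $j>0$, the exact sequence
$$0\to Q_j\to V_j\xrightarrow{z}S_j\{2\}\to0$$
filters $\sEnd\,V_j$ by $\sEnd\,S_j$, $\sEnd\,Q_j$, $T_j^\vee\{2\}$ and $T_j\{-2\}$. Restricting to the Grassmannian fibres shows that the first two have only scalar sections and that the third has no nonzero sections. A section of the last of degree $p$ is a section of $T_j$ of degree $p-2$, so $p\ge2$ by induction. Thus $\O_\Delta$ is rigid.

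Composing with an invertible kernel does not change self-extensions. By adjunction and (F1), passing from $\sP$ to $\sS_i*\sP$ or $\sP*\sS_i^R$ adds to $\Ext^q(\sP,\sP)$ some copies of $\Ext^{q-2j}(\sP,\sP)$ with $j\geq1$. These vanish for $q\le1$.
\end{proof}

\subsection{Crossings}

\begin{Proposition}\label{prop:crossing}
For any $B$ and any $w_1,\dots,w_n$, the kernel $\sT_i$ has a lift $\tT_i$ which is isomorphic to $\O_{Z_B}$ over $U=\{w_i\ne w_{i+1}\}\subset B$.
\end{Proposition}
\begin{proof}
Let $(k,l)=(k_i,k_{i+1})$. We use induction on $k+l$.

The case $k=l=1$ is well known, and we recall the argument. In the $\mathbb{P}^1$-bundle of lines $L_i'/L_{i-1}\subset L_{i+1}/L_{i-1}$ over $Y(\uk)_B$, the scheme $Z_B$ is the zero locus of $z-w_{i+1}:\sD_i'\to\sD_i$. On the central fibre this section is the composite
$$\sD_i'\to\sD_{i+1}\xrightarrow{z}\sD_i.$$
The two factors cut out the divisors $\Delta$ and $Z_1=X\times_{Y(\dots,2,\dots)}X$. Thus $Z=\Delta+Z_1$ is a divisor, and $\O_{Z_B}$ is a lift of $\O_Z$. With $\sN=\sD_i'\otimes\sD_{i+1}^{-1}$ we have $\O(Z_1)|_\Delta\cong\sN|_\Delta$, which gives an exact sequence
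$$0\to\O_\Delta\to\O_Z\otimes\sN\to\O_{Z_1}\otimes\sN\to0.$$
It does not split, even locally along $\Delta\cap Z_1$. Its last term is $\sF_i*\sE_i\cong\sF_i*\sF_i^R[1]$, so its class lies in $\Hom(\sF_i*\sF_i^R,\O_\Delta)=\End(\sF_i)=\C$. The middle term is therefore the cone of the counit $\Theta_1\to\Theta_0$, which is $\sT_i$. We take $\tT_i=\O_{Z_B}\otimes\sN$. Over $U$ the map $\sD_i'\to\sD_{i+1}$ trivializes $\sN$ on $Z_B$.

Now suppose $k\ge2$, and split the label $k$ into $(k-1,1)$, giving both new strands the function $w_i$. By (F2),
$$\sS_{i+1}*\sT_i\cong\sT_i*\sT_{i+1}*\sS_i.$$
The crossings on the right have labels $(k-1,l)$ and $(1,l)$. By induction they lift, and composing their lifts with $\tS_i$ gives a lift $\sA$ of $\sS_{i+1}*\sT_i$. By (F1), $\tS_{i+1}^R*\sA$ is a lift of
$$\sT_i\oplus\sQ,\qquad\text{where }\sQ=\sT_i[-2]\oplus\dots\oplus\sT_i[-2(k-1)].$$
Since $\sT_i$ is invertible, $\Ext^1(\sT_i,\sQ)=\bigoplus_{j=1}^{k-1}\Ext^{1-2j}(\O_\Delta,\O_\Delta)=0$. So Lemma \ref{lem:summand} provides a lift $\tT_i$.

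It remains to restrict to $U$. The kernel $\sS_{i+1}*\sT_i$ is rigid, so $\tS_{i+1}*\tT_i\cong\sA$. Over $U$ the two crossings in $\sA$ are structure sheaves of graphs, by induction. Thus $\sA|_U$ is the line bundle $\det H$ on the variety of pairs $(L_\bullet,H)$, where $H$ is a hyperplane in the $w_i$-eigenspace of $L_{i+1}/L_{i-1}$. The kernel $\tS_{i+1}*\O_{Z_B}$ has the same description, so
$$\tS_{i+1}*\tT_i\cong\tS_{i+1}*\O_{Z_B}\quad\text{over }U.$$
The functor $\tS_{i+1}*(-)$ pulls back along a projective bundle, tensors with a line bundle and pushes forward along a closed embedding. It is therefore exact, and fully faithful on sheaves. Hence $\tT_i|_U$ is a sheaf, isomorphic to $\O_{Z_B}|_U$.

If $k=1$ and $l\geq2$ we split $l$ instead, and use the second isomorphism in (F2).
\end{proof}

\subsection{The relations}
We can now prove Theorem \ref{thm:main1}.

(1) Cups and caps lift by their defining formulas, $\sT_i$ lifts by Proposition \ref{prop:crossing}, and $\tT_i^R$ lifts $\sT_i^{-1}$. All these kernels are rigid, so their lifts are unique. The two composites of $\tT_i$ and $\tT_i^R$ lift $\O_\Delta$, so $\tT_i^R$ is inverse to $\tT_i$. Over $U$ it is therefore the structure sheaf of the transposed graph, which is again $Z_B$.

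(2) Diagrams of isotopic tangles are related by straightening zigzags, the three Reidemeister moves, pitchfork moves and exchanges of height \cite[Section 4.1]{CK2}. Each of these moves has a side in which no cap lies above a cup. The kernel of that side is rigid by Lemma \ref{lem:rigid}: start from a slice above all caps and below all cups, and add one generator at a time. By (F3) the two sides have isomorphic kernels on the central fibre. By Corollary \ref{cor:unique} their lifts are isomorphic.

(3) By uniqueness, the lifts are compatible with linear base change. So the fibre of a generator depends only on the colours of its strands. As $e$ is additive, $\Psi(\tau)_\uw$ respects composition, and as $e$ is an isotopy invariant, so is $\Psi(\tau)_\uw$. A crossing between different colours contributes the unshifted structure sheaf of $Z_B|_\uw$ whichever strand is on top, so such a crossing may be changed.

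Finally, take $B=\C$ with every $w_j$ equal to the coordinate $x$. Translating $z$ by $x$ identifies $Y(\uk)_B$ equivariantly with $Y(\uk)\times B$. The constant family is then a lift of each generator, and so is its only lift. This proves the last claim. \qed

\section{Link homology theory}

For a link $K$ with $r$ components, $\Psi(K)_{\C^r}$ is a complex of graded modules over a polynomial ring in $r$ variables. We compare two of its fibres.

\begin{Theorem}\label{thm:main2}
Let $\uw$ be a colouring of a labeled link $K$, and let $K_1,\dots,K_d$ be the sublinks formed by the components of each colour. There is a spectral sequence whose first page is the doubly graded homology of $\Psi(K)$ and which converges to the homology of
$$\Psi(K)_\uw[e]\cong\Psi(K_1)\otimes\dots\otimes\Psi(K_d)[e].$$
If the colours are distinct then the $K_j$ are the components of $K$.
\end{Theorem}
\begin{proof}
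In $\Tang$ the link $K$ equals the composite of the $K_j$, placed one above another. The isomorphism thus follows from Theorem \ref{thm:main1}(3).

Pull back $\Psi(K)_{\C^r}$ along $x\mapsto x\uw$ and represent it by a minimal complex of free graded $\C[x]$-modules. This complex is $H\otimes\C[x]$, where $H$ is the homology of $\Psi(K)$. Its differential is $\sum_{p\ge1}x^pd_p$, where $d_p$ lowers degree by $2p$. Setting $x=1$ shows that $(H,\sum_p d_p)$ represents $\Psi(K)_\uw[e]$. The filtration of this complex by degree is finite and has associated graded $(H,0)$. It gives the spectral sequence.
\end{proof}

\appendix

\section{Explicit kernels}

Nothing above depends on this appendix. Its purpose is to show that $\tT_i$ and its fibres are the sheaves by which crossings are defined in \cite{CK4}. The formula and the filtration used below are due to \cite{C1,CK4}. The proof is shorter here because we already know that $\tT_i$ exists. Since $\End(\tT_i)=R$, the equivariant structure on $\tT_i$ is unique up to a shift, and we need not keep track of it.

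Take $B=\C^n$ and $t=w_i-w_{i+1}$. As in \cite{CK4}, assume $k=k_i\le l=k_{i+1}$. On $Z_B$ put $E=L_{i+1}/L_{i-1}$, $V=L_i/L_{i-1}$ and $V'=L_i'/L_{i-1}$. Consider the maps of rank $k$ bundles
$$a:V\to E/V',\qquad b:E/V'\to V$$
induced by the identity and by $z-w_{i+1}$. For $p+q\le k$ let $Z_{p,q}$ be the reduced locus where $t=0$, $\rk a\le p$ and $\rk b\le q$. Put $Z_s=Z_{s,k-s}$ and $D_s=Z_{s,k-s-1}$. Let $j:Z^o\to Z_B$ be the inclusion of the open set where $\rk a+\rk b\ge k-1$. Here $j_*$ will be underived. As before, $\sN=\sD_i'\otimes\sD_{i+1}^{-1}$.

\begin{Proposition}\label{prop:explicit}
Let $\sL=\O_{Z^o}\bigl(\sum_s\binom{s+1}{2}Z_s\bigr)$. Then $\tT_i\cong j_*\sL$, and $\tT_i|_\uw\cong j_*(\sL|_\uw)$ for every $\uw$. If $w_i=w_{i+1}$ then $\sL|_\uw$ is the unique line bundle on $Z^o|_\uw$ which restricts to $\sN^s(D_s)$ on each $Z_s$.
\end{Proposition}
\begin{proof}
\emph{Step 1: a local model.} On the bundle of frames of $E$, $V$ and $E/V'$, the map $(a,b,\uw)$ to
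$$M=\{(a,b,\uw):ab=ba=t\}\subset\operatorname{Mat}_k\times\operatorname{Mat}_k\times B$$
is smooth. Indeed, the lattices up to $L_{i-1}$ and after $L_{i+1}$ vary in Grassmannian bundles, and locally we may identify $L_{i-1}$ with $\C[z]^m$. An embedding of a $\C[z]$-module $E$ in $\C(z)^m/\C[z]^m$ is determined by its total residue $E\to\C^m$, which is subject only to an open condition. The action of $z$ on $E$ is determined by $b$, and the conditions on it say that $ab=ba=t$. Lastly, $a$ is the product of an injection $\C^k\to E$ and a surjection $E\to\C^k$, and forming this product is a smooth map.

In a fibre of $M$ with $t=0$, the pairs of ranks $(p,q)$ form one $GL_k\times GL_k$-orbit, of dimension $k^2-(k-p-q)^2$. So the complement of $Z^o$ has codimension at least $4$ in each fibre. Near such a pair we can split off invertible blocks, writing $a=\diag(1_p,t1_q,a')$ and $b=\diag(t1_p,1_q,b')$ with $a'b'=b'a'=t$. On $Z^o$ the matrices $a',b'$ have size at most one. Hence $Z^o$ is smooth, and on it $\operatorname{div}(t)=\sum Z_s$ is a chain of smooth divisors crossing normally along the $D_s$. Also $\det b$ is a section of $\sN$ with divisor $\sum sZ_s$. The coefficients of $Z_{s-1},Z_s,Z_{s+1}$ in $\sL\otimes\sN^{-s}$ are therefore $-\binom s2,-\binom s2,1-\binom s2$, which gives
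\begin{equation}\label{eq:restrict}
\sL|_{Z_s}\cong\sN^s(D_s).
\end{equation}

Each $Z_{p,q}$ is the image of a tower of Grassmannian bundles over $\{t=0\}$. Namely, choose $W_1\subset W_2\subset W_3$ in $(z-w_i)^{-1}L_{i-1}/L_{i-1}$ of dimensions $q$, $k-p$, $k+l-q$, then $E$ between $W_3$ and $(z-w_i)^{-1}W_1$, and then $V,V'$ between $W_2$ and $W_3$. So $Z_{p,q}$ and its fibres over $\{t=0\}$ are irreducible if $k+l-q\le m$, and are empty otherwise. In particular $D_s$ is nonempty whenever $Z_{s+1}$ is. By the codimension bound, the fibres of $Z_s\cap Z^o$ and $D_s\cap Z^o$ carry only constant functions. So line bundles on the components of a fibre glue in at most one way, up to isomorphism. With \eqref{eq:restrict} this proves the last assertion.

\emph{Step 2: the terms $\Theta_s$.} We work on the central fibre and use Kempf's theorem \cite{Ke}. It states that if $P$ is a parabolic subgroup of a connected reductive group $G$, if $N$ is a completely reducible $P$-submodule of a $G$-module, and if $G\times^PN\to G\cdot N$ is birational, then $G\cdot N$ is normal and Cohen--Macaulay with rational singularities.

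The fibre product of the supports of $\sE_i^{(s)}$ and $\sF_i^{(l-k+s)}$ is the pullback of
$$M'=\{(a,b,A): A\subset V,\ \dim A=k-s,\ \im b\subset A\subset\ker a,\ ba=0\}.$$
Choosing in addition an $s$-plane $A'$ with $\im a\subset A'\subset\ker b$ gives a variety $M''$ of dimension $k^2$. It is the completely reducible bundle $\Hom(V/A,A')\oplus\Hom((E/V')/A',A)$ over a product of two Grassmannians. It maps birationally onto $M'$ and onto the model $M_s$ of $Z_s|_0$. So for fixed $A$ the scheme $M'$ is irreducible of dimension $k^2-s(k-s)$. It is cut out of $\C^{k^2}$ by $s(k-s)$ equations and is smooth where $\rk a=s$, so it is reduced.

Kempf's theorem now applies to $M_s$, with $G=GL_k\times GL_k$, and to $M'$ for fixed $A$, with $G=GL(E/V')$. Hence $\O_{M'}$ pushes forward to $\O_{M_s}$. The fibre product has the expected dimension $\dim Y(\uk)$, so the convolution has no higher Tor terms. The line bundles in Section \ref{sec:old} multiply to $\sN^s$. Thus
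$$\Theta_s[s]\cong\O_{Z_s|_0}\otimes\sN^s,$$
a Cohen--Macaulay sheaf of dimension $\dim Y(\uk)$. It follows that $\sT_i$ is a Cohen--Macaulay sheaf, with an increasing filtration whose quotients are $F_s/F_{s-1}=\Theta_s[s]$.

\emph{Step 3: the lift.} By Step 2, $\tT_i$ is a Cohen--Macaulay sheaf, flat over $B$, near the central fibre. By equivariance this holds everywhere. As $\tT_i$ has no $t$-torsion and is $\O_{Z_B}$ where $t\neq0$, it is a module of rank one on $Z_B$. By the codimension bound it is recovered from $Z^o$ by $j_*$, and the same holds on each fibre. By the Auslander--Buchsbaum formula it is a line bundle on the smooth variety $Z^o$. This line bundle is trivial where $t\neq0$, so it has the form $\sL(\sum c_sZ_s)$. Using $\operatorname{div}(t)$ we may take $c_0=0$.

On $Z^o|_0$ the subsheaf $F_s$ consists of the sections of $\sT_i$ supported on $Z_0\cup\dots\cup Z_s$, because the quotient is pure and supported on the other components. Hence $\sT_i|_{Z_s}(-D_s)\cong\sN^s$. Comparing with \eqref{eq:restrict}, we see that $\O(\sum_u c_uZ_u)$ is trivial on each $(Z_s\cap Z^o)|_0$. If $c_0=\dots=c_s=0$ and $Z_{s+1}$ is nonempty, this restriction is $\O(c_{s+1}D_s)$ with $D_s$ nonempty. Since the only functions there are constants, $c_{s+1}=0$. Thus $j^*\tT_i\cong\sL$.
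\end{proof}

\begin{Remark}\label{rem:rho}
The crossings in \cite{CK4} carry an additional factor $\rho=\sD_{i+1}^{k_i}\otimes(\sD'_{i+1})^{-k_{i+1}}$. This is the effect of conjugating every kernel by the line bundles $\bigotimes_{p<q}\sD_q^{k_p}$ on the $Y(\uk)_B$, which changes neither the relations nor the invariant of a link. The same conjugation turns our caps and cups into those of \cite{CK4}, tensored with $\det(L_n/L_{i+1})^{m}$ and its inverse respectively. These two factors are not displayed there, but they are needed for a zigzag to give $\O_\Delta$.
\end{Remark}

\end{document}
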